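\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\def\PROOF{{\em Proof}\,: }
\def\QED{~\hfill~ $\diamond$ \vspace{7mm}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\W{{\cal W}}

\title{Completely integrable geodesic flows on arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every closed manifold of dimension at least three carries a Riemannian metric
whose geodesic flow has a complete set of commuting $C^{\infty}$ integrals,
independent on an open dense set. The metrics need not be smooth: they are of
class $C^{1,\alpha}$ for all $\alpha<1$ and $W^{2,p}$ for all $p<\infty$, and
they approximate any smooth metric in these norms. The tools are torus actions
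on regions of constant curvature and a closing lemma in Sobolev spaces.
\end{abstract}

\section{\em Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n$. We call its
geodesic flow {\em completely integrable} if $T^*M$ carries $n$ invariant
$C^{\infty}$-functions in involution whose differentials are independent on an
open dense set. This is the first of the definitions listed in \cite{BJ2};
Paternain and Spatzier \cite{PS} ask for independence almost everywhere. The
central question about such flows is which manifolds carry one. Thimm
\cite{Thimm} treated Grassmannians. Paternain and Spatzier combined his method
with submersions and glueing, and reached Eschenburg spaces, the Gromoll-Meyer
sphere and connected sums of two complex projective spaces. After further work
of Bazaikin \cite{Baz}, Bolsinov and Jovanovi\'c \cite{BJ1} settled the case of
all biquotients of compact Lie groups. Butler \cite{Bu1} found examples on
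nilmanifolds, and Bolsinov and Taimanov \cite{BT1} on solvmanifolds. All these
constructions rest on Lie groups.

In the other direction there are the topological obstructions of Kozlov
\cite{Ko}, Taimanov \cite{Ta}, Paternain \cite{Pa} and Butler \cite{Bu2}.
Recently Chen and Jiang \cite{CJ} and Liu, Liu and Zhang \cite{LLZ} proved that
an analytically integrable geodesic flow has zero entropy, so that the manifold
is rationally elliptic if it is simply connected. Each of these theorems asks
more of the integrals than smoothness: analyticity, nondegeneracy or a tame
singular set. For merely smooth integrals, Bolsinov and Taimanov \cite{BT2}
asked whether a manifold which admits negative curvature can occur, and they
conjectured bounds for the Betti numbers.

We show that smooth integrals put no restriction at all on the manifold, provided
that the curvature is allowed to lie in the spaces $L^p$. {\em Every closed
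manifold of dimension $n\geq 3$ has a metric, of class $W^{2,p}$ for all
$p<\infty$, whose geodesic flow is completely integrable. Such metrics
approximate every smooth metric.} In particular the metrics are $C^{1,\alpha}$
for all $\alpha<1$. Their geodesics are determined by their initial conditions,
and the integrals are $C^{\infty}$ on all of $T^*M$. The precise statement is
Theorem \ref{main}.

The result falls short of the problem in \cite{PS} in two respects. First, we do
not obtain smooth metrics. The approximation statement is in fact false in the
$C^2$-topology (Example \ref{sharp}), and we do not decide whether every manifold
has some smooth integrable metric. Second, we do not obtain independence almost
everywhere. On every manifold, however, the open dense set can be made to carry
all but an arbitrarily small fraction of the Liouville measure (Example
\ref{measure}).

In Section 2 we consider the part of a manifold where the curvature is $1$. The
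geodesics which stay there are moved by local torus actions, and the moment maps
provide integrals. We also show that the curvature can be made $1$ near any
closed geodesic. The summation of local integrals with disjoint supports is the
device used in \cite{BJ1}. Metrics with constant curvature on an open dense
subset of $M$ were constructed by B\"ar and Hanke \cite{BH}. What we need is
stronger, namely that a dense set of entire geodesics stays in that subset.

We therefore have to close geodesics without touching the regions already built.
The closing lemma of Pugh and Robinson \cite{PR} does not apply, since a change
of metric acts on all directions at a point. Rifford \cite{Ri} closed geodesics
by $C^1$-small changes of the metric, and we need stronger norms. In Section 3 we
find closed broken geodesics which are short and pass few times near each of
their breaks. The two arguments adapt the region growing of Leighton and Rao
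\cite{LR} and the shortcuts familiar from \cite{PR,Ha}. In Section 4 we turn
these broken geodesics into closed ones.

In Section 5 we iterate the construction and give examples.

\section{\em Round regions and torus actions}

Throughout, $M$ is closed and connected, and $n=\dim M\geq 3$. Call a pair $(k,p)$
{\em admissible} if $k\geq 2$ is an integer, $1\leq p<\infty$ and
\[ (k-2)p<n-2 .\]
Let $\W$ be the intersection of the Sobolev spaces $W^{k,p}$, of functions or of
tensors on $M$, over all admissible pairs. Countably many of the norms define its
topology, so $\W$ is a Fr\'echet space. Since $(2,p)$ is always admissible, $\W$
embeds continuously in $C^{1,\alpha}$ for every $\alpha<1$.

For a $C^1$-metric, Hamilton's equations on $T^*M$ have a continuous right hand
side and preserve the energy. We say that the metric {\em has a geodesic flow} if
their solutions are unique. The flow is then complete and continuous. A metric is
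{\em round} on an open set $R\subset M$ if it is smooth there with sectional
curvature $1$. We denote by $J(R)\subset T^*M$ the set of nonzero covectors whose
entire geodesic lies in a compact subset of $R$.

\begin{Proposition}\label{integrals}
Suppose that $g$ has a geodesic flow and is round on $R$. Then $J(R)$ is open,
and there are Poisson-commuting invariant functions
$f_1,\ldots,f_n\in C^{\infty}(T^*M)$ whose differentials are independent almost
everywhere in $J(R)$.
\end{Proposition}

\PROOF Let $S^*R$ be the unit cotangent bundle of $R$ with the Sasaki metric. In
curvature $1$ the quantity $|Y|^2+|Y'|^2$ is constant for every normal Jacobi
field $Y$. Hence the geodesic vector field is a Killing field on $S^*R$. Let
$K\subset S^*R$ be the orbit closure of a unit covector in $J(R)$. For small
$\epsilon$ the $\epsilon$-neighborhood $N$ of $K$ is connected and relatively
compact in $S^*R$. The flow preserves the lengths of paths issuing from $K$, so
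$N$ is invariant. Thus $J(R)$ is open.

The isometries of the connected Riemannian manifold $N$ form a Lie group which
acts properly \cite{KN}. The flow has a relatively compact orbit in $N$, so its
closure in this group is a torus $T^r$. This torus preserves the contact form.
Its action therefore extends to a Hamiltonian action on the cone over $N$. Being
effective, the action is free on an open set of full measure. By the local normal
form for Hamiltonian actions \cite{GS}, a free orbit has a neighborhood
equivariantly symplectomorphic to
\[ T^r\times O,\qquad O\subset \R^r\times\C^{n-r}\ \mbox{open},\]
with the standard symplectic form and the action on the first factor. Every orbit
of the geodesic flow in this chart is dense in a $T^r$-orbit. So every invariant
open subset of the chart is again of the form $T^r\times O'$.

Countably many such charts cover $J(R)$ up to a null set. We may take each $O$ to
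be a ball whose closure lies in a larger chart, so that the charts have null
boundaries. Remove from each chart the closures of the preceding ones, and apply
Vitali's covering theorem to what is left. We obtain disjoint invariant open sets
$B_\nu=T^r\times(\mbox{ball})$, with $r$ depending on $\nu$, which fill $J(R)$ up
to a null set. The closure of each lies in a chart.

Use coordinates $(I,z)\in\R^r\times\C^{n-r}$ centered at the center of the ball,
and let $\rho$ be its radius. The functions
\[ y=(y_1,\ldots,y_n)=(I_1,\ldots,I_r,|z_1|^2,\ldots,|z_{n-r}|^2) \]
are invariant, commute and are independent almost everywhere. Put
\[ Q(y)=\sum_{i\leq r}y_i^2+\sum_{i>r}y_i,\qquad
 f_{\nu,i}=y_i\exp\Big(\frac{-1}{\rho^2-Q(y)}\Big)\ \mbox{ on } B_\nu ,\]
and extend $f_{\nu,i}$ by zero. These functions are smooth, compactly supported,
invariant and in involution. The Jacobian of $(f_{\nu,i})_i$ with respect to $y$
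is analytic on the convex set $\{Q<\rho^2\}$ and is nonzero at $y=0$. So they are
independent almost everywhere in $B_\nu$.

Finally let $f_i=\sum_\nu c_\nu f_{\nu,i}$, where $c_\nu>0$ decreases so fast that
the series converge with all derivatives. On $B_\nu$ only one term is present.
Outside the union of the $B_\nu$ the $f_i$ and their differentials vanish.
\QED

The next lemma produces round regions which contain entire geodesics.

\begin{Lemma}\label{round}
Let $g$ be a smooth metric which is round near a compact set $P$, and let $\gamma$
be a closed geodesic. Then there are smooth metrics $g'$, arbitrarily close to $g$
in $\W$, which are round near $P\cup\gamma$ and have $\gamma$ as a geodesic. They
agree with $g$ near $P$ and outside a set of arbitrarily small volume.
\end{Lemma}

\PROOF We may assume that $\gamma$ is primitive, so that it has finitely many
multiple points. Let $\psi$ be a cutoff function with values in $[0,1]$, equal to
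$1$ near $0$ and to $0$ on $[1,\infty)$.

Take normal coordinates $x$ at a multiple point which is not in $P$. Let $h$ be
the metric of the unit sphere in normal coordinates, and replace $g$ by
$g+\psi(|x|/\rho)(h-g)$. The identity $\sum_jg_{ij}x^j=x^i$ persists, so the lines
through the origin remain geodesics. For small $\rho$ the ball $|x|\leq\rho$ misses
$P$ and meets $\gamma$ only in diameters. Since $h-g=O(|x|^2)$, the derivatives of
order $\nu$ of the change are $O(\rho^{2-\nu})$. The $p$-th power of its
$W^{k,p}$-norm is thus $O(\rho^{n-(k-2)p})$.

We may now assume that $g$ is round near a compact neighborhood $Z$ of $P$ and of
all multiple points. On the normal bundle of $\gamma$ use Fermi coordinates $(t,x)$.
Let $h$ be the metric of the unit sphere in Fermi coordinates along a great circle.
It is invariant under $O(n-1)$ and under translations in $t$, so it is well defined
near the zero section. Consider the tensor
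\[ \psi(|x|/\rho)\,(h-\exp^*g). \]
For small $\rho$ it vanishes over $\gamma^{-1}(Z)$. Over the closure of the
remaining parameters, $\exp$ embeds the closed $\rho$-discs, and these discs miss
$P$ and meet $\gamma$ only at their centers. Hence we can push the tensor forward
and add it to $g$. The result is round near $\gamma$. As $h-\exp^*g=O(|x|^2)$, the
curve $\gamma$ remains a geodesic, and the $p$-th power of the $W^{k,p}$-norm of
the change is $O(\rho^{n-1-(k-2)p})$. Both exponents are positive for admissible
pairs.
\QED

\section{\em Short and sparse loops}

In this section and the next we fix a smooth metric $g$, an open set $V$ of unit
vectors, and an open set $\Omega\subset M$ which contains the foot point of some
$v\in V$. We want to create a closed geodesic tangent to a vector of $V$, so we
assume that $g$ has none.

Multiplying $g$ by a constant does not change the problem. So we may take normal
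coordinates $(t,x)\in\R\times\R^{n-1}$ with $v=\partial_t$, in which the ball of
radius $10$ lies in $\Omega$ and $g$ is as close to the Euclidean metric as we wish.
Distances and angles in this ball will be Euclidean. A graph $x=x(t)$ is a geodesic,
up to parametrization, if and only if
\[ x''=G(t,x,x'), \]
where $G$ is smooth and $G(t,0,0)=0$. For $z=(x,x')$ put $|z|=|x|+|x'|$. We may
assume that $G$ is $\epsilon_0$-Lipschitz in $z$ for $|t|\leq2$ and
$|x|,|x'|\leq1$. Here $\epsilon_0$ is a small absolute constant, fixed in the proof
of Lemma \ref{force}.

Let $\Sigma=\{|z|<1/10\}\subset\R^{2n-2}$. For $z\in\Sigma$ let $X(t,z)$,
$|t|\leq2$, be the solution with data $z$ at $t=0$. By Gronwall's inequality, the
difference $y$ of two such solutions satisfies
\begin{equation}\label{straight}
 |y'(t)-y'(t_1)|\leq\frac{|y(t_1)|+|y'(t_1)|}{100}\qquad(0\leq t,t_1\leq1).
\end{equation}
Let $z^+$ and $z^-$ be the unit vectors tangent to the graph of $X(\cdot,z)$ at
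$t=0$, pointing towards $t>0$ and $t<0$. They form two sections $\Sigma^{\pm}$
transverse to the geodesic flow.

Choose $\alpha_0>0$ so that a geodesic which passes within $\alpha_0$ of the segment
$[0,1]\times\{0\}$, at an angle at most $\alpha_0$ with the $t$-axis, follows one of
these graphs. Then choose a closed cube $B$ about $0\in\Sigma$ so small that, for
all $z$ near $B$, we have $z^+\in V$ and $|X|,|X'|\leq\alpha_0/10$. From now on $C$
and $c$ denote positive constants. They may depend on these data, on the exponents
$q$ and $m$ below and on the order of a derivative, but not on $\delta$ or on the
loop under consideration.

A {\em $\delta$-loop} is a finite cyclic sequence of nontrivial orbit segments with
endpoints in $\Sigma^+\cup\Sigma^-$, subject to the following condition. If one
segment ends at $z_1^{\pm}$, then the next starts at $z_2^{\pm}$ with the same sign,
where $|z_1-z_2|<\delta$ and both points are at distance less than $\delta$ from $B$.
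We call such a place a {\em junction}. A {\em visit} is either a junction or a
passage of the interior of a segment through $\Sigma^{\pm}$. At the visit $i$ the
loop follows a graph $X(\cdot,a_i)$ over $[-1,0]$ and a graph $X(\cdot,b_i)$ over
$[0,1]$. Thus $|a_i-b_i|<\delta$, and $a_i=b_i$ unless $i$ is a junction. The total
length $L$ of a loop is at least the number of its visits. In particular $L\geq1$.

Poincar\'e recurrence gives a $\delta$-loop of length $C\delta^{-(2n-2)}$. One can
do much better with many junctions.

\begin{Lemma}\label{short}
For all small $\delta$ there is a $\delta$-loop of length at most
$C\delta^{-1}\log(1/\delta)$.
\end{Lemma}

\PROOF Identify $B$ with its image in $\Sigma^+$. The first return map
$\Phi:B\rightarrow B$ is defined almost everywhere and preserves a measure $\mu$ with
smooth positive density. The integral of the return time $\tau$ is at most the
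volume of the unit tangent bundle.

Divide $B$ into $N$ equal cubes, of side comparable to $\delta$, such that the union
of two adjacent cubes has diameter less than $\delta$. A {\em chain} is a nonempty
finite sequence of orbit segments from $B$ to $B$, each starting at distance less
than $\delta$ from the end of the preceding one. Draw an arrow from a cube $Q$ to a
cube $Q'$ if some chain of length less than $T=C_0/\delta$ starts in $Q$ and ends in
$Q'$. For large $C_0$ we claim:
\begin{quote}
$(*)$ If ${\cal X}$ and ${\cal Y}$ are families of at least $N/5$ cubes each, then
there is an arrow from ${\cal X}$ to ${\cal Y}$.
\end{quote}
Suppose not. Let $A_s$ be the union of the cubes in which a chain from ${\cal X}$ of
length less than $s$ ends. Let $S_s$ be the union of $A_s$, of the cubes adjacent to
it, and of the cubes of ${\cal X}$. For $s\leq T$ the set $A_s$ consists of at most
$4N/5$ cubes.

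If it consists of fewer than $N/10$, then $S_s\setminus A_s$ contains at least $N/10$
cubes. Otherwise join every cube of $A_s$ to every cube outside it by changing the
coordinates one after another. This gives at least $cN^2$ paths, each of which meets
$S_s\setminus A_s$, and a given cube lies on at most $CN/\delta$ of them. In both
cases $\mu(S_s\setminus A_s)\geq c\delta$.

Put $D(z)=\inf\{s>0: z\in S_s\}$. If $D(z)+\tau(z)<s$, then $\Phi(z)\in A_s$. Since
$\Phi$ preserves $\mu$, it follows that
\[ \mu\{D\leq s\leq D+\tau\}\geq\mu(S_s)-\mu(A_s)\geq c\delta\qquad(0<s\leq T).\]
Integration in $s$ gives $cC_0\leq\int\tau\,d\mu$. This proves $(*)$.

Let $h=\lceil\log_2N\rceil$. Call a cube {\em poor} if fewer than $N/5$ cubes,
itself included, can be reached from it along at most $h$ arrows. To count the poor
cubes we build families ${\cal X}\subset{\cal Z}$ such that
$|{\cal Z}|\leq2|{\cal X}|$ and all arrows from ${\cal X}$ end in ${\cal Z}$. We
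start with empty families. Suppose that $|{\cal X}|<N/5$ and that some poor cube $Q$
is not in ${\cal Z}$. Let ${\cal B}_j$ be the family reached from $Q$ along at most
$j$ arrows without entering ${\cal Z}$. Since $|{\cal B}_h|<2^h$, there is $j<h$ with
$|{\cal B}_{j+1}|\leq2|{\cal B}_j|$. Add ${\cal B}_j$ to ${\cal X}$ and
${\cal B}_{j+1}$ to ${\cal Z}$, and repeat.

If $|{\cal X}|$ ever reached $N/5$, then at that moment $|{\cal X}|<2N/5$ and
$|{\cal Z}|<4N/5$. This contradicts $(*)$ for ${\cal X}$ and the complement of
${\cal Z}$. So the process ends with all poor cubes in ${\cal Z}$, and there are fewer
than $2N/5$ of them.

The same holds with the arrows reversed. Hence some cube reaches at least $N/5$ cubes,
and is reached from at least $N/5$ cubes, along at most $h$ arrows. By $(*)$ there is
an arrow from the first family to the second. We get a cycle of at most $2h+1$ arrows,
and the corresponding chains form a $\delta$-loop of length at most $(2h+1)T$.
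\QED

A loop which passes often near one of its junctions contains a much shorter loop.
This observation turns the bound on the length into a bound at every scale.

\begin{Lemma}\label{sparse}
Let $q>1$. There are $\delta$-loops, with $\delta$ arbitrarily small, which have the
following properties.

{\bf a)} $L\leq\delta^{-q}$.

{\bf b)} If $i$ is a junction and $s\geq\delta$, then at most $4(5s/\delta)^q$ visits
$j$ satisfy $|a_j-a_i|\leq s$.

{\bf c)} The points $a_i$ are pairwise distinct, and so are the points $b_i$.
\end{Lemma}

\PROOF Fix a small $\delta_0$. Let $E$ be the infimum of $L\delta^q$ over all
$\delta\geq\delta_0$ and all $\delta$-loops. Then $E>0$, and $E\rightarrow0$ as
$\delta_0\rightarrow0$ by Lemma \ref{short}. Choose $\delta\geq\delta_0$ and a
$\delta$-loop with $L\delta^q<2E$. This gives {\bf a)}, and $\delta$ is small because
$L\geq1$.

All these conditions persist if the initial points of the segments move slightly in
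$\Sigma^{\pm}$. A geodesic meets $\Sigma^{\pm}$ in a countable set, so we can put the
segments on pairwise distinct unoriented geodesics. Up to orientation these are
tangent to vectors of $V$, so they are not closed. Moreover no orbit of a geodesic
flow contains two opposite vectors. This gives {\bf c)}.

For {\bf b)} suppose that $N'$ of the visits in question have the same sign. They cut
the loop into $N'$ arcs, one of which has length at most $L/N'$. Both ends of this
arc are within $s+\delta\leq2s$ of $a_i$. So the arc is a $5s$-loop, and
\[ (5s)^qL/N'\geq E>L\delta^q/2 .\]
Hence $N'\leq2(5s/\delta)^q$, and there are two signs.
\QED

\section{\em Closing the loops}

Fix $q>1$, an integer $m\geq2$, and a loop as in Lemma \ref{sparse} with $\delta$
small. At each junction we will replace the graph of $X(\cdot,b_i)$ over $[0,1]$ by a
curve which begins as $X(\cdot,a_i)$ and ends as $X(\cdot,b_i)$. We call
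$x''-G(t,x,x')$ the {\em force} of a curve $x(t)$. A conformal factor can supply the
force, provided that it acts only at some distance from the rest of the loop.

There are two difficulties. Two visits may be extremely close to each other, and then
they have to be separated gradually. Also, many other parts of the loop may cross the
new curve. We treat these in turn.

Divide $(0,1)$ into the {\em left intervals} $[\ell,2\ell]$ and the {\em right
intervals} $[1-2\ell,1-\ell]$, where $\ell=1/4,1/8,\ldots$ is the {\em size}. Our
constants will not depend on $\ell$.

\begin{Lemma}\label{model}
For each $K\geq1$ there are a constant $\kappa\in(0,1)$ and smooth curves
$\bar x_i:[0,1]\rightarrow\R^{n-1}$, one for each visit, with the following properties.

{\bf a)} $\bar x_i=X(\cdot,a_i)$ near $0$ and $\bar x_i=X(\cdot,b_i)$ near $1$. If $i$
is not a junction, then $\bar x_i=X(\cdot,a_i)$ throughout.

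{\bf b)} For $\nu\geq0$, the $\nu$-th derivative of $\bar x_i-X(\cdot,a_i)$ on the
left interval of size $\ell$ is at most $C\delta\ell^{m-\nu}$. The same holds for
$\bar x_i-X(\cdot,b_i)$ on the right interval. Here $C$ does not depend on $K$.

{\bf c)} If $i$ is a junction, $j\neq i$ and $|a_i-a_j|\leq K\delta$, then
$|\bar x_i-\bar x_j|\geq\kappa\delta\ell^{m+1}$ on the intervals of size $\ell$.
\end{Lemma}

\PROOF Put $\beta(t)=t^m(1-t)^m$ and $\chi(t)=\int_0^t\beta/\int_0^1\beta$. We first
take
\[ \bar x_i=(1-\chi)X(\cdot,a_i)+\chi X(\cdot,b_i)+\delta\beta\xi_i ,\]
where $\xi_i$ lies in the unit ball of $\R^{n-1}$, and $\xi_i=0$ if $i$ is not a
junction. Then {\bf b)} holds. We choose the $\xi_i$ one junction after another so as
to obtain {\bf c)}.

Let $j$ be a visit whose curve is already chosen. Put
\[ y=\bar x_j-(1-\chi)X(\cdot,a_i)-\chi X(\cdot,b_i),\qquad Y=\frac{y}{\delta\beta}.\]
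Let $I$ be an interval of size $\ell$. If {\bf c)} fails at $t\in I$, then
$|Y(t)-\xi_i|\leq C\kappa\ell$, and in particular $|Y(t)|\leq2$ for small $\kappa$.
Let $t_1\leq t_2$ be the first and last points of $I$ where $|Y|\leq2$. We claim that
the curve $Y|_{[t_1,t_2]}$ has length at most $C$.

By {\bf b)} we can write $y=y_0+y_1$ on $I$, where $y_0$ is a difference of two
solutions, $|y_1|\leq C\delta\ell^m$ and $|y_1'|\leq C\delta\ell^{m-1}$. Thus
$|y_0|\leq C\delta\ell^m$ at $t_1$ and $t_2$. By (\ref{straight}) it follows that
$(t_2-t_1)|y_0'(t_1)|\leq C\delta\ell^m$, and then that $y_0|_{[t_1,t_2]}$ has length
at most $C\delta\ell^m$. So both the length and the supremum of $y$ on $[t_1,t_2]$ are
at most $C\delta\ell^m$. Since $\beta\geq c\ell^m$ and $|\beta'|\leq C\beta/\ell$ on
$I$, the claim follows.

The values of $\xi_i$ excluded by $j$ and $I$ therefore lie in the
$C\kappa\ell$-neighborhood of a curve of bounded length in $\R^{n-1}$. Their measure
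is at most $C(\kappa\ell)^{n-2}\leq C\kappa\ell$. Sum over all $I$ and over the visits
$j$ with $|a_i-a_j|\leq K\delta$. By Lemma \ref{sparse} b) the total is at most
$CK^q\kappa$. For small $\kappa$ some $\xi_i$ is left.

It remains to arrange {\bf a)}. By Lemma \ref{sparse} c), for $i\neq j$ the difference
$X(t,a_i)-X(t,a_j)$ vanishes at most to first order at $t=0$. As $m\geq2$, it follows
that any curves satisfying {\bf b)} also satisfy {\bf c)} on all sufficiently small
left intervals. (How small depends on the loop.) So for a sufficiently small size
$\ell_*$ we may multiply $\bar x_i-X(\cdot,a_i)$ by $\zeta(t/\ell_*)$, where $\zeta$
is a fixed cutoff function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. This
preserves {\bf b)}, with constants independent of $\ell_*$, and it preserves {\bf c)}.
We do the same near $t=1$.
\QED

By {\bf b)} the force $\bar F_i$ of $\bar x_i$ satisfies
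\begin{equation}\label{modelforce}
 |\bar F_i^{(\nu)}|\leq C\delta\ell^{m-2-\nu}
\end{equation}
on the intervals of size $\ell$. Next we switch the force off near the crossings.
This moves the curves, and the crossings with them, so we use a fixed point argument.

Let $\Gamma$ be what remains of the loop when the arcs over $[0,1]$ of all visits are
removed. Suppose that curves $x_j$, one for each visit, are given on one of our
intervals $I$. For a junction $i$ and $t\in I$ define the {\em clearance}
\[ d_i(t)=\min\Big\{\min_{j\neq i}|x_i(t)-x_j(t)|,\ \
 {\rm dist}\big((t,x_i(t)),\Gamma\big),\ \ {\rm dist}(t,\partial I)\Big\}.\]

\begin{Lemma}\label{force}
There are constants $K$ and $c_1>0$ with the following property. Let $I$ be an interval
of size $\ell$, and put $w=c_1\delta^q\ell^{m+1}$. Then there are smooth curves $x_i$
on $I$ with the same $1$-jets as $\bar x_i$ at both ends, and with $x_i=\bar x_i$ unless
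$i$ is a junction. For each junction, $|x_i|,|x_i'|\leq1$, and the force $F_i$ of $x_i$
vanishes where $d_i\leq w$ and satisfies
\[ |F_i^{(\nu)}|\leq C\delta\ell^{m-2}w^{-\nu}\qquad(\nu\geq0).\]
\end{Lemma}

\PROOF Put $\eta=\kappa\delta\ell^{m+1}/4$. Consider all families $x_i=\bar x_i+e_i$
such that $e_i\in C^1(I)$ and $|e_i|+|e_i'|\leq\eta$, with $e_i=0$ unless $i$ is a
junction. The $C^1$-distance from $x_i$ to $X(\cdot,a_i)$ is at most $C\delta$,
independently of $K$. Fix $K$ so that this is at most $K\delta/200$. This fixes
$\kappa$. Take $c_1$ so small that $6w<2\eta$. We claim that for every such family and
every junction $i$,
\begin{equation}\label{blocked}
 \big|\{t\in I: d_i(t)\leq6w\}\big|\leq Cw\delta^{-q}=Cc_1\ell^{m+1},
\end{equation}
where $C$ is independent of $c_1$.

The ends of $I$ contribute $12w$. A visit $j$ with $|a_i-a_j|\leq K\delta$ contributes
nothing, since $|x_i-x_j|\geq2\eta$ by Lemma \ref{model} c).

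Suppose that $s=|a_i-a_j|>K\delta$, and write $a_i-a_j=(y_0,y_0')$. By
(\ref{straight}) and the choice of $K$, the derivative of $x_i-x_j$ stays within $s/50$
of $y_0'$. If $|y_0'|<s/4$, then $|y_0|>3s/4$ and $|x_i-x_j|\geq s/3>6w$ on $I$.
Otherwise the component of $x_i-x_j$ along $y_0'$ increases with speed at least $s/5$.
So $j$ contributes at most $60w/s$. Group these visits according to the dyadic range of
$s$. By Lemma \ref{sparse} b), and since $q>1$, their total contribution is at most
\[ Cw\sum_{s=1,1/2,1/4,\ldots}\frac{(s/\delta)^q}{s}\leq Cw\delta^{-q}.\]

Finally, cut the part of $\Gamma$ in the coordinate ball into at most $CL$ arcs, on each
of which the direction varies by at most $\alpha_0/10$. A point of $\Gamma$ within $6w$
of the graph of $x_i$ lies over $(0,1)$, close to the $t$-axis. There the loop makes an
angle larger than $\alpha_0$ with the axis, since otherwise the point would belong to
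the arc of a visit. On the other hand $|x_i'|\leq\alpha_0/5$. Hence each arc contributes
at most $Cw$. As $L\leq\delta^{-q}$, this proves (\ref{blocked}).

Extend $d_i$ by zero to $\R$. It is $2$-Lipschitz. Let $\psi$ be a continuous function
with values in $[0,1]$, equal to $0$ on $[0,3]$ and to $1$ on $[4,\infty)$. Let
$\theta_i$ be the convolution of $\psi(d_i/w)$ with a standard mollifier supported in
$[-w,w]$. Then $\theta_i=0$ where $d_i\leq w$ and $\theta_i=1$ where $d_i\geq6w$.
Moreover $|\theta_i^{(\nu)}|\leq Cw^{-\nu}$, and $\theta_i$ depends continuously on the
family $(e_j)$. Put
\[ h_i=G(t,x_i,x_i')-G(t,\bar x_i,\bar x_i')+(\theta_i-1)\bar F_i .\]
By (\ref{modelforce}) and (\ref{blocked}), for small $c_1$ we have $\theta_i=1$ on at
least half of $I$, and
\[ \int_I|h_i|\leq\epsilon_0\eta+Cc_1\delta\ell^{2m-1}\leq2\epsilon_0\eta .\]

There is a unique affine function $\lambda_i:I\rightarrow\R^{n-1}$ such that
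\begin{equation}\label{moments}
 \int_I(h_i+\theta_i\lambda_i)\,dt=\int_It\,(h_i+\theta_i\lambda_i)\,dt=0 .
\end{equation}
Indeed, every affine $\lambda$ satisfies
$\ell\sup_I|\lambda|^2\leq A\int_I\theta_i|\lambda|^2$ with an absolute constant $A$,
so this linear system is nondegenerate. Pairing (\ref{moments}) with $\lambda_i$ also
gives $\sup_I|\lambda_i|\leq2A\epsilon_0\eta/\ell$.

Let $\tilde e_i$ solve $\tilde e_i''=h_i+\theta_i\lambda_i$ with zero $1$-jet at the left
end of $I$. By (\ref{moments}) its $1$-jet vanishes at the right end as well. Furthermore
\[ |\tilde e_i|+|\tilde e_i'|\leq4(1+A)\epsilon_0\eta\leq\eta ,\]
if we require $\epsilon_0\leq1/(4+4A)$. Thus $(e_i)\mapsto(\tilde e_i)$ is a continuous
map of a closed convex set of $C^1$-families to itself, and its image is bounded in
$C^2$. By Schauder's theorem it has a fixed point. For the fixed point
\[ x_i''=G(t,x_i,x_i')+\theta_i(\bar F_i+\lambda_i).\]
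So $x_i$ is smooth, and its force $\theta_i(\bar F_i+\lambda_i)$ has the required
properties.
\QED

\begin{Proposition}\label{closing}
Let $g$ be a smooth metric, $V$ an open set of unit vectors and $\Omega\subset M$ an open
set containing the foot point of a vector of $V$. Then there are functions
$u\in C_c^{\infty}(\Omega)$, arbitrarily small in $\W$ and with support of arbitrarily
small volume, such that $(1+u)g$ has a closed geodesic tangent to a vector of $V$.
\end{Proposition}

\PROOF If $g$ has such a geodesic, take $u=0$. Otherwise the preceding lemmas apply. It
suffices to make $u$ small in $W^{k,p}$ for finitely many given admissible pairs. For each
of them put $\sigma=n-2-(k-2)p>0$. Choose $q>1$ and $m$ so that
\[ (q-1)p<\sigma\qquad\mbox{and}\qquad m\geq3p \]
for all these pairs.

Apply Lemma \ref{force} on the finitely many intervals where some $\bar F_i$ does not
vanish identically, and put $x_i=\bar x_i$ on the others. The $1$-jets match and the
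forces vanish near the ends of the intervals, so the $x_i$ are smooth on $[0,1]$. Their
graphs and $\Gamma$ form a smooth closed curve $\gamma$. With one of its orientations
$\gamma$ is tangent to $a_i^+\in V$, for any junction $i$.

Write $Z=(1,x_i')$ for the velocity of the graph of $x_i$. Modulo multiples of $Z$ we
have $\nabla_ZZ=(0,F_i)$. Suppose that $u$ vanishes on the graph. For the metric $(1+u)g$
the same expression then becomes $(0,F_i)-\frac12g(Z,Z)\,{\rm grad}\,u$. So the graph is a
geodesic of $(1+u)g$, up to parametrization, if ${\rm grad}\,u$ is the $g$-normal component
of $2(0,F_i)/g(Z,Z)$. Since $du(Z)=0$, this amounts to an equation
\[ \partial_xu(t,x_i(t))=E_i(t),\qquad E_i=\Lambda(t,x_i,x_i')F_i ,\]
where $\Lambda$ is a smooth matrix function determined by $g$.

Let $\Psi:\R^{n-1}\rightarrow\R^{n-1}$ be smooth, equal to the identity near $0$ and
supported in the ball of radius $1/3$. Over an interval of size $\ell$ put
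\[ u(t,x)=\sum_i w\,\Big\langle E_i(t),\Psi\Big(\frac{x-x_i(t)}{w}\Big)\Big\rangle ,\]
where the sum runs over the junctions, and let $u=0$ elsewhere. On the support of $F_i$
the clearance is at least $w$. Hence $u\in C_c^{\infty}(\Omega)$, the terms have disjoint
supports, and the support of the $i$-th term meets $\gamma$ only in the graph of $x_i$.
Therefore $\gamma$ is a closed geodesic of $(1+u)g$.

We estimate $u$. Differentiating $x_i''=G+F_i$ gives $|x_i^{(\nu)}|\leq Cw^{1-\nu}$ for
$\nu\geq1$. So $E_i$ satisfies the same bounds as $F_i$, and the derivatives of $u$ of
order at most $k$ are bounded by
\[ C\delta\ell^{m-2}w^{1-k}\leq C\delta^{1-q}\ell^{-3}w^{2-k}.\]
There are at most $\delta^{-q}$ junctions. So the support of $u$ over an interval of size
$\ell$ has volume at most $C\delta^{-q}w^{n-1}$. These volumes add up to at most
$C\delta^{q(n-2)}$, and
\[ \|u\|_{W^{k,p}}^p\leq C\sum_\ell\delta^{-q-(q-1)p}\ell^{-3p}w^{1+\sigma}
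 \leq C\delta^{q\sigma-(q-1)p}\sum_\ell\ell^{m+1-3p}.\]
The last sum converges and the exponent of $\delta$ is positive. By Lemma \ref{sparse},
$\delta$ can be taken arbitrarily small.
\QED

\section{\em Arbitrary closed manifolds}

We now alternate Proposition \ref{closing} and Lemma \ref{round}. Each step adds a round
region, and the later steps leave it alone. No control of the dynamics outside these
regions is needed. A geodesic which stays inside them is already covered by Proposition
\ref{integrals}, and near one which leaves them there is room for a perturbation.

\begin{Theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $n\geq3$, and let $g_0$ be a smooth
metric. Every neighborhood of $g_0$ in $\W$ contains a metric $g$ with the following
properties.

{\bf a)} The geodesics of $g$ are determined by their initial conditions and define a
continuous flow on $T^*M$.

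{\bf b)} This flow has Poisson-commuting first integrals
$f_1,\ldots,f_n\in C^{\infty}(T^*M)$ whose differentials are independent on an open dense
set.

{\bf c)} $g=g_0$ outside a set of volume less than any prescribed $\epsilon>0$.

If $g_0$ is round near a compact set $P_0$, one can arrange in addition that $g=g_0$ on
$P_0$, and that the integrals are independent at almost every covector whose geodesic
stays in $P_0$.
\end{Theorem}

\PROOF Take $P_0=\emptyset$ if no such set is given. Let $U_1,U_2,\ldots$ be the cones in
$T^*M\setminus0$ over a countable basis of nonempty open sets of the cosphere bundle. We
construct smooth metrics $g_j$ and compact sets $P_j$ such that:
\begin{enumerate}
\item $g_j$ is round near $P_j$, and $P_{j-1}\subset{\rm int}\,P_j$;
\item $g_j=g_{j-1}$ on $P_{j-1}$ and outside a set of volume less than $2^{-j}\epsilon$;
\item the $g_j$-geodesic of some covector in $U_j$ stays in $P_j$.
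\end{enumerate}
Moreover $g_j$ will be as close to $g_{j-1}$ in $\W$ as we please.

If the $g_{j-1}$-geodesic of some covector in $U_j$ stays in $P_{j-1}$, we put
$g_j=g_{j-1}$ and let $P_j$ be a small compact neighborhood of $P_{j-1}$.

Otherwise pick a unit covector in $U_j$. At some time $s$ its geodesic lies in
$\Omega=M\setminus P_{j-1}$. Let $V$ be a small neighborhood of the velocity at that time.
For every smooth metric $C^1$-close to $g_{j-1}$, a geodesic tangent to a vector of $V$
passes through $U_j$, as one sees by following it for time $-s$. Hence Proposition
\ref{closing} gives a nearby metric, equal to $g_{j-1}$ near $P_{j-1}$, with a closed
geodesic $\gamma$ through $U_j$. Lemma \ref{round} then gives $g_j$. For $P_j$ we take a
small compact neighborhood of $P_{j-1}\cup\gamma$.

The closeness is prescribed as follows. Let ${\cal N}_0$ be a closed neighborhood of $g_0$
which consists of metrics and lies in the given neighborhood. Given ${\cal N}_{j-1}$, choose
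$g_j$ in its interior. Then choose a closed neighborhood ${\cal N}_j\subset{\cal N}_{j-1}$
of $g_j$, of diameter at most $2^{-j}$ for a complete distance on $\W$. Since $g_j$ is smooth
and $\W$ embeds in $C^1$, Gronwall's inequality allows us to impose one more condition. For
any metric in ${\cal N}_j$, every solution of Hamilton's equations which starts at a covector
of $g_0$-norm at most $j$ shall stay, for $|t|\leq j$, within $1/j$ of the $g_j$-solution with
the same initial value.

The $g_j$ converge in $\W$ to a metric $g$ which lies in every ${\cal N}_j$. So every solution
for $g$ is the limit of the $g_j$-solutions with the same initial value, and the convergence
is locally uniform. This proves {\bf a)}. Property {\bf c)} follows from 2.

By 1 and 2 we have $g=g_j$ on $P_j$. Thus $g$ is round on the open set
$R=\bigcup_j{\rm int}\,P_j$, which contains every $P_j$. By 3 the cone $J(R)$ meets every
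$U_j$, so it is dense in $T^*M$. Proposition \ref{integrals} provides smooth commuting
integrals which are independent almost everywhere in the open set $J(R)$. The set where they
are independent is therefore open and dense. This proves {\bf b)}. Since $P_0\subset R$, it
also proves the last assertion.
\QED

We end with some consequences.

\begin{Example}{\rm The theorem applies to all exotic spheres, to connected sums of any number
of copies of ${\bf CP}^2$, and to the K3 surface. A closed simply connected $4$-manifold with
second Betti number at least $3$ is not rationally elliptic. By \cite{CJ} it carries no
analytically integrable geodesic flow, while Theorem \ref{main} gives it a geodesic flow with
smooth integrals. The theorem also applies to all closed hyperbolic manifolds of dimension at
least $3$. In each dimension $n\geq4$ every finitely presented group occurs as the fundamental
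group. Thus, for metrics of class $\W$, the question of Bolsinov and Taimanov on negatively
curved manifolds has a positive answer, and there is no bound for the Betti numbers.}
\end{Example}

\begin{Example}\label{measure}{\rm Write $M=S^n\#M$. Remove a ball of radius $r$ from the unit
sphere and attach the complement of a ball in $M$, scaled down so that its volume is $O(r^n)$.
This gives a smooth metric $g_0$ which is round near the complement $P_0$ in the sphere of the
concentric open ball of radius $2r$. The unit vectors whose great circles meet that ball have
Liouville measure $O(r^{n-1})$. Now apply the last assertion of Theorem \ref{main}. For every
$M$ and every $\epsilon>0$ we obtain a completely integrable geodesic flow whose integrals are
independent on an open dense set carrying a fraction at least $1-\epsilon$ of the Liouville
measure of the unit disc bundle.}
\end{Example}

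\begin{Example}\label{sharp}{\rm Let $g_0$ have negative curvature. By structural stability,
the geodesic flow of any metric $C^2$-close to $g_0$ has a dense orbit on each energy level. All
its continuous integrals are therefore functions of the energy. Yet $g_0$ is a limit, in
$C^{1,\alpha}$ for all $\alpha<1$, of metrics with completely integrable geodesic flows. So the
approximation in Theorem \ref{main} cannot be improved to the $C^2$-topology.}
\end{Example}

\end{document}
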